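\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\newcommand{\e}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Global solutions and blow-up for a flame front equation]
{Global solutions, Kuramoto--Sivashinsky limit and blow-up for a fully nonlinear flame front equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Hulshof, Lorenzi and Sivashinsky derived a fully nonlinear pseudodifferential equation for the flame front. At distance $\e$ from the instability threshold, they approximated it by the Kuramoto--Sivashinsky equation, for a fixed rescaled time, a fixed rescaled period and smooth data with slope of order $\e^{3/2}$. We prove that every Lipschitz front with slope below an absolute constant evolves globally in time, for periods up to $e^{c/\e}$. After a transient, it obeys the Kuramoto--Sivashinsky approximation from any starting time. For prepared data we find the optimal rate of convergence, down to Lipschitz regularity and uniformly in the period. The range of slopes is sharp up to a constant factor: for every $\e\in(0,1]$, some smooth fronts with slope of order one blow up in finite time.
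\end{abstract}

\maketitle

\section{Introduction}

A planar premixed flame may break into cells when the deficient reactant diffuses faster than heat. The Near Equidiffusional Flames (NEF) model \cite{MS} describes this by a free-interface problem for the temperature $\theta$, the enthalpy $S$ and the front $x=-t+\varphi(t,y)$. One has $\theta_t=\Delta\theta$ in the fresh gas, $\theta=1$ in the burnt gas, and $S_t=\Delta S-\alpha\Delta\theta$ on both sides. The jumps at the front are $[\theta_n]=-e^S$ and $[S_n]=\alpha[\theta_n]$. Long waves become unstable at $\alpha=1$, and throughout we write
\[
\alpha=1+\e,\qquad 0<\e\le1 .
\]

From a quasi-steady, weakly nonlinear version of this model, Brauner, Hulshof, Lorenzi and Sivashinsky \cite{BHLS} obtained a closed equation for an $\ell$-periodic front:
\begin{equation}\label{front}
\varphi_t={\mathscr L}\varphi+{\mathscr G}((\varphi_y)^2).
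\end{equation}
With $X=\sqrt{1+4k^2}$ and $b(k)=X^2+\alpha X-\alpha$, the symbols of ${\mathscr L}$ and ${\mathscr G}$ are
\begin{equation}\label{symbols}
l(k)=\frac{\e k^2-4k^4}{b(k)},\qquad
g(k)=\frac{X^3-3X^2-4\alpha X+4\alpha}{4b(k)} .
\end{equation}
Since $l(k)\sim-k^2$ and $g(k)\sim|k|/2$ at infinity, the two terms on the right of \eqref{front} have the same order. In the variables
\begin{equation}\label{slow}
\tau=\e^2t,\qquad \eta=\sqrt\e\,y,\qquad \varphi=\e\psi,\qquad \ell=\ell_0/\sqrt\e,
\end{equation}
the formal limit of \eqref{front} is the Kuramoto--Sivashinsky (K--S) equation \cite{S}
\begin{equation}\label{KS}
\Phi_\tau+4\Phi_{\eta\eta\eta\eta}+\Phi_{\eta\eta}+\tfrac12(\Phi_\eta)^2=0 .
\end{equation}

Theorem 1.2 of \cite{BHLS} justifies the limit as follows. Fix $\ell_0$, $T$ and $\Phi_0\in H^m$, with $m$ large. If $\e$ is small in terms of all three, the solution with datum $\e\Phi_0(\sqrt\e\,y)$ exists up to time $T/\e^2$ and stays within $C\e^2$ of $\e\Phi(\e^2t,\sqrt\e\,y)$. Results of this form, on a fixed rescaled time interval, are known for several related models \cite{BFHS,BHL,BHuL,AHW}; see also the survey \cite{B}. Global solutions and attractors exist for the semilinear quasi-steady equation of \cite{BFHS,BFHR}. For \eqref{front}, the only global solutions we know of in the literature are the small perturbations of a stable planar front in \cite[Thm.~1.1]{BHLS}.

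Our aim is to find out for which data, periods and times this description holds. We assume $\ell_0\ge1$ and allow $\ell_0$ to depend on $\e$. Given $T\in(0,+\infty]$, we set
\[
\Lambda=\log(2+\min\{T,\ell_0\}),\qquad \he=\e\Lambda ,
\]
and we read $[0,T]$ as $[0,+\infty)$ if $T=+\infty$. Section \ref{sect-setting} contains the definition of a solution and some preliminary facts. In Section \ref{sect-slope} we prove the following existence result.

\begin{theorem}\label{thm1}
There are absolute constants $\delta_0,C>0$ such that the following holds whenever $\he\le\delta_0$ and $\varphi_0$ is an $\ell$-periodic Lipschitz function with $\|\varphi_0'\|_\infty\le\delta_0$.
\begin{enumerate}[\rm (a)]
\item Equation \eqref{front} has exactly one solution on $[0,T/\e^2]$ with datum $\varphi_0$ and $|\varphi_y|\le1$. It is classical for $t>0$, and
\[
\|\varphi_y(t,\cdot)\|_\infty\le C\big(\|\varphi_0'\|_\infty+\he^{3/2}\big).
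\]
\item If $T=+\infty$, then also $\|\varphi_y(t,\cdot)\|_\infty\le C(\ell/t+\he^{3/2})$ for all $t>0$.
\end{enumerate}
\end{theorem}

Thus the solution is global if $2+\ell_0\le e^{\delta_0/\e}$, and its lifespan is exponentially long in $1/\e$ for every period. In Section \ref{sect-KS} we compare it with the solution of K--S. We write $[f]_\beta=\sup|f(x)-f(x')|/|x-x'|^\beta$ for $\beta\in[0,1]$.

\begin{theorem}\label{thm2}
For suitable absolute constants $c,C,\delta_0>0$, the following properties hold.
\begin{enumerate}[\rm (a)]
\item Let $R\ge1$, $\beta\in[0,1]$, $\min\{T,\ell_0\}\le R$ and $\e\le cR^{-2/3}$. Let $\Phi$ solve \eqref{KS} with an $\ell_0$-periodic datum such that $\|\Phi_0'\|_\infty+[\Phi_0']_\beta\le R$. Then the solution of \eqref{front} with datum $\e\Phi_0(\sqrt\e\,y)$ exists on $[0,T/\e^2]$, and there
\[
|\varphi(t,y)-\e\Phi(\e^2t,\sqrt\e\,y)|\le C_R\,\e^{(3+\beta)/2}\,e^{C_R\e^2t},
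\]
where $C_R$ depends on $R$ only. For each $\beta$, this statement is false with any larger power of $\e$.
\item Let $\varphi$ be any of the solutions in Theorem {\rm\ref{thm1}(b)}, and let $t_0\ge\ell_0/\e^2$. Let $\Phi$ solve \eqref{KS} with $\e\Phi(0,\sqrt\e\,y)=\varphi(t_0,y)$. Then
\[
|\varphi(t_0+t,y)-\e\Phi(\e^2t,\sqrt\e\,y)|\le C\he^{2}e^{C\he^2t},\qquad t\ge0,\ y\in\mathbb R .
\]
\end{enumerate}
\end{theorem}

Part (a) with $\beta=1$ gives the estimate of \cite{BHLS} as soon as $\Phi_0''$ is bounded. For fixed $T$ nothing depends on the period, and for fixed $\ell_0$ the range of $\e$ does not depend on $T$. Part (b) needs no preparation of the data, whose slope may be of order $\e^{-3/2}$ in the variables \eqref{slow}.

Since K--S is globally well posed for data of any size, one would like to drop the smallness of the slope as well. In Section \ref{sect-blow} we show that this is impossible. The symbol $g$ has a single positive zero $k_*$. It is negative on $[0,k_*)$ and positive beyond.

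\begin{theorem}\label{thm3}
Let $0<\e\le1$ and $k_n=2\pi n/\ell$.
\begin{enumerate}[\rm (a)]
\item Assume that $k_n\ne k_*$ for all $n$, and let $\varphi_*=\sum_{n\ge1}a_n\cos(k_ny)$ be a smooth function with
\[
\sum_{n\ge1}\frac{k_n^2a_n^2}{g(k_n)}<0 .
\]
Then there are $A_0,C>0$ such that, for $A\ge A_0$, the smooth solution of \eqref{front} with datum $A\varphi_*$ has a finite lifespan $T_*\le C/A$, and $\|\varphi(t,\cdot)\|_{H^3}\to+\infty$ as $t\to T_*$.
\item For $\varphi_*=\cos(ky)$ with $\frac54\le k\le\frac32$, the same conclusion holds with absolute constants $A_0$ and $C$.
\end{enumerate}
\end{theorem}

Every period $\ell\ge8\pi$ admits a wave number as in (b). Hence the bound on the initial slope in Theorem \ref{thm1} cannot be replaced by a large constant, however small $\e$ is. For the same reason (take $\beta=0$), the condition $\e\le cR^{-2/3}$ in Theorem \ref{thm2} is optimal up to the value of $c$. We do not know whether the restriction on the period is needed for global existence. Theorem \ref{thm3} concerns Equation \eqref{front} and makes no claim about the NEF model itself.

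The proof of Theorem \ref{thm1} compares the front with the Hopf--Lax formula on a dyadic sequence of scales. It then passes from the oscillation of the front to its slope by local energy estimates. Li, Ke, Qiu and Zhang \cite{LKQZ} used a scheme of this kind, building on an argument of Khanin, Khmelev and Sobolevskii, to bound finite-energy solutions of the differentiated K--S equation on the line by $C(1+\log t)^{13}$. Our comparison comes from an exponentially weighted energy, designed to absorb the nonlocal and fully nonlinear terms of \eqref{front}. Its coercive quartic term has the same origin as in the work of De Lellis, Otto and Westdickenberg \cite{DOW} and of Lamy and Otto \cite{LO} on Burgers' equation with one entropy. The proof of Theorem \ref{thm3} couples an indefinite energy with a linear functional concentrated near a symmetry point. The latter is related to the background profile of Nicolaenko, Scheurer and Temam \cite{NST} and to the singular weights of C\'ordoba, C\'ordoba and Fontelos \cite{CCF}. The local existence results are proved in the Appendix.

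\section{The mathematical setting}\label{sect-setting}

Periodic functions are regarded as functions on $\mathbb R$, and $m(D)$ is the Fourier multiplier with symbol $m(k)$. Up to the end of Section \ref{sect-KS}, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{A family of rescaled equations}
For $\mu,a\in[0,1]$ we take $\alpha=1+a\mu^2$ in $b$ and $g$, and consider
\begin{equation}\tag{$E_{\mu,a}$}
h_t=L_\mu h+G_\mu((h_x)^2),\qquad L_\mu=-K(4\partial_x^4+a\partial_x^2),
\end{equation}
where $K=b(\mu D)^{-1}$ and $G_\mu=g(\mu D)$. Since $g$ is even and $g(0)=-\frac12$, we can write
\[
G_\mu=-\tfrac12+\mu^2J\partial_x^2,\qquad J=j(\mu D),\qquad j(k)=-k^{-2}\big(g(k)+\tfrac12\big).
\]
Equation \eqref{front} is $(E_{1,\e})$, the equation for $\psi$ is $(E_{\sqrt\e,1})$, and K--S is $(E_{0,1})$. For $\e\ge0$ and $\nu\ge1$ with $\nu\sqrt\e\le1$, the substitution
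\begin{equation}\label{scale}
\psi(\tau,\eta)=\nu^2h(\nu^4\tau,\nu\eta),\qquad \mu=\nu\sqrt\e,\qquad a=\nu^{-2},
\end{equation}
turns $(E_{\sqrt\e,1})$ into $(E_{\mu,a})$. For $\e>0$ it reads $\varphi(t,y)=\mu^2h(\mu^4t,\mu y)$.

By a \emph{solution} we mean a continuous real function, periodic in $x$, which has $h_x$ bounded on compact time intervals and satisfies the equation in the sense of distributions.

\subsection{Estimates for the symbols}
Let $\Delta_N$, $N=1,2,4,\dots$, be a Littlewood--Paley decomposition, with frequencies $|k|\le2$ for $N=1$ and $N/2\le|k|\le2N$ otherwise. Set $\omega(N)=N^4/(1+\mu N)^2$.

\begin{lemma}\label{lem-dyadic}
For $\mu,a\in[0,1]$, $t\ge0$ and $f_N=\Delta_Nf$,
\begin{gather*}
\|e^{tL_\mu}f_N\|_\infty\le Ce^{Ct-ct\omega(N)}\|f_N\|_\infty,\\
\|L_\mu f_N\|_\infty\le C\omega(N)\|f_N\|_\infty,\qquad
\|G_\mu f_N\|_\infty\le C(1+\mu N)\|f_N\|_\infty .
\end{gather*}
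If $\mu N\le1$, then also
\[
\|(L_\mu-L_0)f_N\|_\infty\le C\mu^2N^5\|f_N'\|_\infty,\qquad
\|(G_\mu+\tfrac12)f_N\|_\infty\le C\mu^2N^2\|f_N\|_\infty .
\]
\end{lemma}

\begin{proof}
The kernel of a symbol $m$ supported in $|k|\le4N$ has $L^1$-norm at most $C\max_{i\le2}N^i\|m^{(i)}\|_\infty$. We apply this after a smooth cut-off. For $N\ge4$ and $N/4\le|k|\le4N$, the symbol of $L_\mu$ is at most $-c\omega(N)$, and its $i$-th derivative is $O(\omega(N)N^{-i})$. The factor $e^{Ct}$ covers $N\le2$. The other bounds hold because $g$ is a symbol of order one, and $1/b-1$ and $g+\frac12$ vanish to second order at $0$.
\end{proof}

\begin{lemma}\label{lem-weight}
Let $0<\mu\le1/100$, and let $F>0$ be a $C^2$ function with $|F'|\le5F$.
\begin{enumerate}[\rm (i)]
\item $K$ and $J$ have norm at most $C$ on $L^\infty$, and $\|Kf-f\|_\infty\le C\mu\|f'\|_\infty$.
\item If $m$ is one of $1/b$, $1-X^2/b$, $j$, $ikj$, the norm of $m(\mu D)$ on $L^2(F\,dx)$ is at most $\sup_{\mathbb R}|m|+C\mu$. Moreover $0\le1-X^2/b\le\frac13$ on $\mathbb R$.
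\item $J\partial_x$ is the principal value convolution with an odd kernel $\cT$ such that $\int|z\cT(z)|e^{10|z|}dz\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the strip $|{\rm Im}\,k|\le\frac14$ we have ${\rm Re}\,X^2\ge\frac34+4({\rm Re}\,k)^2$ and ${\rm Re}\,X\ge\sqrt3/2$. As $1\le\alpha\le2$, this gives ${\rm Re}\,b\ge c(1+|k|^2)$. Hence the four symbols are holomorphic and bounded in the strip. By their explicit form, $1/b$, $j$ and the four derivatives $m'$ are $O((1+|k|)^{-1})$ there. Let $\check m$ be the kernel of $m(D)$. A shift of the contour, Plancherel's theorem and the Cauchy--Schwarz inequality give $\int|z\check m(z)|e^{|z|/10}dz\le C$. For $1/b$ and $j$ the same bound holds without the factor $z$. Now (i) and (iii) follow by scaling, since $b(0)=1$.

The operator $F^{1/2}m(\mu D)F^{-1/2}-m(\mu D)$ has kernel
\[
\mu^{-1}\check m(z/\mu)\big[(F(x)/F(x-z))^{1/2}-1\big].
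\]
The bracket is at most $3|z|e^{3|z|}$ in modulus, so this operator has norm at most $C\mu$ on $L^2(dx)$. Finally, $0\le\alpha(X-1)\le X^2/2$ on $\mathbb R$, so that $X^2\le b\le\frac32X^2$.
\end{proof}

When $\mu=0$ we have $K=I$ and the term containing $J$ is absent, so Lemma \ref{lem-weight} is not needed.

\subsection{Local solutions}
The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop-local}
\begin{enumerate}[\rm (i)]
\item Two solutions $h,\tilde h$ of $(E_{\mu,a})$ with the same period and datum coincide if $\mu^3\sup|h_x+\tilde h_x|<2$.
\item There are $\mu_0,t_*\in(0,1)$ and $C_0\ge1$, with $C_0\mu_0^3<1$, such that the following holds. If $\mu\le\mu_0$, every periodic datum with $\|h_0'\|_\infty\le1$ gives rise to a solution on $[0,t_*]$ with
\[
\|\partial_x^{n+1}h(t)\|_\infty\le C_0t^{-n/2}\|h_0'\|_\infty,\qquad 0\le n\le7 .
\]
\item For every smooth periodic datum, \eqref{front} has a unique maximal smooth solution. If its lifespan $T_*$ is finite, then $\|\varphi(t)\|_{H^3}\to+\infty$ as $t\to T_*$.
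\end{enumerate}
\end{proposition}

By (i) and (ii), any solution with $\mu\le\mu_0$ and $|h_x|\le1$ satisfies
\begin{equation}\label{smoothing}
\|\partial_x^{n+1}h(t)\|_\infty\le C(1+t^{-n/2}),\qquad 0\le n\le7 .
\end{equation}
By interpolation, its first seven $x$-derivatives are continuous for $t>0$. In particular it is classical there.

\section{A priori estimates for the slope}\label{sect-slope}

\subsection{A weighted energy inequality}
Fix a smooth even function $\Gamma$ with $0\le\Gamma''\le1$, $\Gamma(q)=q^2/2$ for $|q|\le3$, and $\Gamma''(q)=0$ for $|q|\ge4$. Then $|\Gamma'|\le4$, and $\Gamma(q)\ge\frac32|q|$ for $|q|\ge3$. For $\lambda\in(0,1]$, $\sigma\ge1$ and $\|f'\|_\infty\le1$, we define a regularized Hopf--Lax transform by
\[
(\cH_\sigma f)(x_0)=-\frac1\lambda\log\int_{\mathbb R}\exp\big(-\lambda[f(x_0+x)+\sigma\Gamma(x/\sigma)]\big)\,dx .
\]

Until the end of Lemma \ref{lem-scales}, $h$ is a solution of $(E_{\mu,a})$ on $[0,t_1]$ with period $P$, whose slope $u=h_x$ satisfies
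\begin{equation}\label{standing}
|u|\le1,\qquad |\partial_x^nu|\le C\quad(1\le n\le7).
\end{equation}
We set $\Sigma=t_1+1$ and $\sigma=\Sigma-t$. We shall show that $V_\sigma=\cH_\sigma h(t)$ varies slowly. By translation invariance it suffices to consider $x_0=0$. Let
\[
w=h+\sigma\Gamma(x/\sigma),\qquad v=-\Gamma'(x/\sigma),\qquad p=w_x=u-v,\qquad F=e^{-\lambda w}.
\]
Then $|p|\le5$ and $|\partial_x^nv|\le C\sigma^{-n}$ for $n\le7$, and $F$ decays exponentially. We write $\av{\cdot}$ for the mean with respect to the probability measure $F\,dx/\int F$, and $|\cdot|_q$ for the corresponding $L^q$-norm. Integration by parts takes the form
\begin{equation}\label{ibp}
\av{f_x}=\lambda\av{pf}.
\end{equation}
The energy and the dissipation are
\[
\cE=\av{W},\qquad W=p^2+4\mu^2p_x^2,\qquad \cD=\av{p^4+p_{xx}^2}.
\]

\begin{lemma}\label{lem-energy}
There are absolute constants $\lambda,\mu_1>0$ such that, for $\mu\le\mu_1$,
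\begin{gather}
\frac{d\cE}{dt}+c\cD\le C(\sigma^{-2}+a^4),\qquad \cE\le C\cD^{1/2},\qquad \cD\le C,\label{energy}\\
\Big|\frac{d}{dt}V_\sigma(0)\Big|\le C(\cD^{1/2}+\sigma^{-1}).\label{speed}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\lambda$, while $C_\lambda$ may depend on it. The bound $\cD\le C$ follows from \eqref{standing} and will be used freely.

{\em Step 1: interpolation.} Let $I=\av{|p_x|^{8/3}}$. Formula \eqref{ibp} with $f=pp_x|p_x|^{2/3}$, H\"older's inequality and $|p|\le5$ give
\[
I\le\av{p^2|p_x|^{5/3}}+\tfrac53\av{|p||p_x|^{2/3}|p_{xx}|}\le C\cD^{3/8}I^{5/8}+C\cD^{3/4}I^{1/4}.
\]
Hence $I\le C\cD$. Since $p_x$ is bounded, we obtain
\begin{equation}\label{interp}
\begin{gathered}
|p_x|_{8/3}\le C\cD^{3/8},\qquad |p|_4+|p_x|_4\le C\cD^{1/4},\\
|p^2|_2+|pp_x|_2+|p_x^2|_2+|p_{xx}|_2\le C\cD^{1/2}.
\end{gathered}
\end{equation}
In particular $\cE\le C\cD^{1/2}$.

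{\em Step 2: splitting.} Differentiating under the integral sign, we find
\begin{equation}\label{derivs}
\frac{d}{dt}V_\sigma(0)=\av{w_t},\qquad \frac{d\cE}{dt}=A[w_t]+\lambda\cE\av{w_t},
\end{equation}
where $A[\rho]=\av{2p\rho_x+8\mu^2p_x\rho_{xx}-\lambda W\rho}$. By \eqref{ibp},
\[
A[\rho]=-2\av{p_x\rho}+\lambda\av{(p^2-4\mu^2p_x^2)\rho}-8\mu^2\av{(p_{xx}-\lambda pp_x)\rho_x},
\]
and therefore
\begin{equation}\label{Agen}
|A[\rho]+2\av{p_x\rho}|\le C\cD^{1/2}(|\rho|_2+\mu^2|\rho_x|_2).
\end{equation}
The equation for $h$ gives $w_t=\rho_1+\dots+\rho_6$, with
\begin{align*}
\rho_1&=-\tfrac12p^2,&\rho_2&=-4Kp_{xxx},&\rho_3&=\mu^2J(u^2)_{xx},\\
\rho_4&=-aKp_x,&\rho_5&=-vp,&\rho_6&=r-K(4v_{xxx}+av_x).
\end{align*}
Here $r=q\Gamma'(q)-\Gamma(q)-\frac12\Gamma'(q)^2$, evaluated at $q=x/\sigma$.

{\em Step 3: the coercive terms.} By \eqref{ibp}, $\av{p^2p_x}=\frac\lambda3\av{p^4}$. Hence
\[
A[\rho_1]=-\tfrac\lambda6\av{p^4}+\mu^2\av{2\lambda p^2p_x^2-8p_x^3-8pp_xp_{xx}}\le-\tfrac\lambda6\av{p^4}+C\mu^2\cD .
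\]
Next let $\zeta=Kp_{xx}$, so that $\rho_2=-4\zeta_x$. Integrating by parts,
\begin{align*}
A[\rho_2]={}&-8\av{(p_{xx}-3\lambda pp_x+\lambda^2p^3)\zeta}+32\mu^2\av{(p_{xx}-\lambda pp_x)\zeta_{xx}}\\
&-4\lambda\av{(W_x-\lambda pW)\zeta}.
\end{align*}
We have $\zeta-4\mu^2\zeta_{xx}=(X^2/b)(\mu D)p_{xx}$. Thus Lemma \ref{lem-weight}(ii) gives
\[
|\zeta|_2+\mu^2|\zeta_{xx}|_2\le C|p_{xx}|_2,\qquad
\av{p_{xx}(\zeta-4\mu^2\zeta_{xx})}\ge(\tfrac23-C\mu)|p_{xx}|_2^2 .
\]
For small $\mu$ it follows from \eqref{interp} that
\[
A[\rho_2]\le-5|p_{xx}|_2^2+C\lambda\cD^{1/2}|p_{xx}|_2\le-4|p_{xx}|_2^2+C\lambda^2\cD .
\]

{\em Step 4: the fully nonlinear term.} Write $\frac12(u^2)_{xx}=(up_x)_x+(uv_x)_x$. Since $u_x=p_x+v_x$,
\[
|(u^2)_{xx}|_2\le C(\cD^{1/2}+\sigma^{-1}),\qquad |(uv_x)_x|_2\le C(\sigma^{-1}|p_x|_2+\sigma^{-2}).
\]
By Lemma \ref{lem-weight}(ii), $|\rho_3|_2+\mu|\partial_x\rho_3|_2\le C\mu^2|(u^2)_{xx}|_2$. So \eqref{Agen} yields
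\[
|A[\rho_3]|\le4\mu^2|\av{p_xJ(up_x)_x}|+C(\mu^2\cD+\sigma^{-1}\cD^{1/2}+\sigma^{-2}).
\]
The Cauchy--Schwarz inequality would give only the power $\cD^{7/8}$ for the first term, which is not enough. We use instead that $\cT$ is odd:
\[
\av{p_xJ(up_x)_x}=\frac1{2\int F}\iint\cT(z)\,p_x(x)\,p_x(x-z)\,\Theta(x,z)\,dx\,dz,
\]
where $\Theta(x,z)=F(x)u(x-z)-F(x-z)u(x)$. From $|u|\le1$ and $F_x=-\lambda pF$ we get
\[
|\Theta(x,z)|\le F(x)|z|e^{5|z|}\int_0^1(|p|+|u_x|)(x-sz)\,ds .
\]
Translation by $z$ has norm at most $e^{5|z|/q}$ for $|\cdot|_q$. H\"older's inequality with exponents $\frac83,\frac83,4$ and Lemma \ref{lem-weight}(iii) now give
\[
|\av{p_xJ(up_x)_x}|\le C|p_x|_{8/3}^2(|p|_4+|u_x|_4)\le C(\cD+\sigma^{-1}\cD^{3/4}).
\]
Therefore $|A[\rho_3]|\le C(\mu^2\cD+\sigma^{-1}\cD^{1/2}+\sigma^{-2})$.

{\em Step 5: the other terms.} We have $|\rho_4|_2+|\partial_x\rho_4|_2\le Ca\cD^{3/8}$, so $|A[\rho_4]|\le Ca\cD^{3/4}$ by \eqref{Agen}. Using $\lambda\av{pvW}=\av{(vW)_x}$, we find
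\[
|A[\rho_5]|=|\av{v_x(p^2+12\mu^2p_x^2)+8\mu^2v_{xx}pp_x}|\le C\sigma^{-1}\cD^{1/2}.
\]
The function $r$ and its first two derivatives are bounded, and vanish for $|x|\le3\sigma$. For $|x|\ge3\sigma$ we have $w(x)-w(0)\ge|x|/2$, while $\int F\ge cF(0)$. So the set $\{|x|\ge3\sigma\}$ has probability at most $C_\lambda\sigma^{-2}$. Furthermore, $\rho_6-r$ is $O(\sigma^{-1})$ and its first two derivatives are $O(\sigma^{-2})$. Hence
\[
|A[\rho_6]|\le C_\lambda(\sigma^{-1}\cD^{1/2}+\sigma^{-2}),\qquad |\av{\rho_6}|\le C_\lambda\sigma^{-1}.
\]

It remains to estimate $\av{w_t}$. By \eqref{ibp}, $\av{\rho_5}=-\av{v_x}/\lambda$ and
\[
\av{\rho_2+\rho_3+\rho_4}=\lambda\av{p\,[-4Kp_{xx}+2\mu^2J(uu_x)-aKp]}.
\]
The bracket has $|\cdot|_2$-norm at most $C(\cD^{1/4}+\sigma^{-1})$. Thus
\[
|\av{w_t}+\tfrac12\av{p^2}|\le C\lambda\cD^{1/2}+C_\lambda\sigma^{-1}.
\]
This proves \eqref{speed}. It also gives $\lambda\cE\av{w_t}\le C\lambda^2\cD+C_\lambda\sigma^{-1}\cD^{1/2}$.

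Inserting all these estimates in \eqref{derivs}, we arrive at
\[
\frac{d\cE}{dt}\le-\Big(\frac\lambda6-C\lambda^2-C\mu^2\Big)\cD+Ca\cD^{3/4}+C_\lambda(\sigma^{-1}\cD^{1/2}+\sigma^{-2}).
\]
We fix $\lambda$ small, then $\mu_1\le\lambda$ small, and conclude by Young's inequality.
\end{proof}

\subsection{From large scales to the unit scale}
From now on $\lambda$ is fixed as above and $\mu\le\mu_1$.

\begin{lemma}\label{lem-scales}
For $1\le\sigma\le\Sigma/3$,
\begin{align*}
\|\partial_xV_\sigma\|_\infty&\le\min\{\|u(0)\|_\infty,P/\Sigma\}+C(\Sigma^{-1/4}+a\log\Sigma+\sigma^{-1/2}),\\
\|V_\sigma-h(t_1)\|_\infty&\le C(\log(2\sigma)+a^2\sigma).
\end{align*}
\end{lemma}

\begin{proof}
Let $1\le s\le s'\le\min\{2s,\Sigma\}$. We claim that
\begin{equation}\label{step}
\|V_s-V_{s'}\|_\infty\le
\begin{cases}
C(\sqrt s+a^2s)&\text{in all cases},\\
C(1+a^2s)&\text{if }3s\le\Sigma .
\end{cases}
\end{equation}
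Set $\vartheta=s^{-1}+a^2$, and let $\mathcal I$ be the time interval on which $\sigma$ decreases from $s'$ to $s$. By \eqref{speed},
\[
|V_s(0)-V_{s'}(0)|\le C+C\Big(s\int_{\mathcal I}\cD\,dt\Big)^{1/2}.
\]
By \eqref{energy}, $\int_{\mathcal I}\cD\,dt\le C(\cE(\Sigma-s')+s\vartheta^2)$. As $\cE\le C$, the first bound follows. If $3s\le\Sigma$, the inequality $\cE'\le-c\cE^2+C\vartheta^2$ holds on an interval of length $s$ preceding $\mathcal I$. Comparison with the Riccati equation gives $\cE(\Sigma-s')\le C\vartheta\le Cs\vartheta^2$, and the second bound follows.

Next we move $x_0$ into the argument of $\Gamma$ in the definition of $\cH_s$ and differentiate twice. The result is a mean of $\Gamma''/s$, minus $\lambda$ times a variance. Hence $\partial_x^2V_s\le1/s$. For any Lipschitz function $f$ and any $x,z$, it follows that
\[
-|z|\,\|f'\|_\infty-2\|V_s-f\|_\infty\le V_s(x+z)-V_s(x)\le z\,\partial_xV_s(x)+\frac{z^2}{2s}.
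\]
Optimizing in $z$, we get
\begin{equation}\label{lip}
\|\partial_xV_s\|_\infty\le\|f'\|_\infty+2\big(\|V_s-f\|_\infty/s\big)^{1/2}.
\end{equation}
The definition of $\cH_\Sigma$ gives $\|\partial_xV_\Sigma\|_\infty\le\|u(0)\|_\infty$. Periodicity and $\partial_x^2V_\Sigma\le1/\Sigma$ give $\|\partial_xV_\Sigma\|_\infty\le P/\Sigma$.

We now apply \eqref{lip} along the sequence $s_i=\min\{2^i\sigma,\Sigma\}$, with $s=s_i$ and $f=V_{s_{i+1}}$. By \eqref{step}, each step adds at most $C(s_i^{-1/2}+a)$ to the Lipschitz constant, except for at most two steps, which add $C(\Sigma^{-1/4}+a)$. This proves the first estimate. For the second, we sum \eqref{step} over the dyadic scales between $1$ and $\sigma$, and use that $\|\cH_1f-f\|_\infty\le C$ when $\|f'\|_\infty\le1$.
\end{proof}

The last step towards a pointwise bound is a Liouville property.

\begin{lemma}\label{lem-liouville}
Let $h$ be a classical solution of $h_t+4h_{xxxx}+\frac12h_x^2=0$ on $(-\infty,0]\times\mathbb R$, whose first five $x$-derivatives are bounded and continuous. If $|h(t,x)|\le C\log(2+|t|+|x|)$, then $h_x\equiv0$.
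\end{lemma}

\begin{proof}
Let $u=h_x$, $R\ge2$, $Q_R=[-R^2,0]\times[-R,R]$ and $I_n(R)=\iint_{Q_R}(\partial_x^nu)^2$. Take a smooth cut-off $\chi=\chi_0(t/R^2,x/R)\ge0$, equal to $1$ on $Q_R$ and supported in $Q_{2R}$. Testing the equation with $\chi$ gives $I_0(R)\le CR\log R$. Testing the differentiated equation with $\chi u$ gives
\[
4\iint\chi u_{xx}^2\le\iint\big(\tfrac12\chi_tu^2-2\chi_{xxxx}u^2+8\chi_{xx}u_x^2+\tfrac13\chi_xu^3\big).
\]
Since $\iint\chi_xu^3=-\iint h(\chi_xu^2)_x$, we obtain
\[
I_2(R)\le C(\log R)^2\big(R^{-1}+R^{-2}I_1(2R)+R^{-1/2}I_1(2R)^{1/2}\big).
\]
By interpolation on $[-R,R]$ we also have $I_1\le C(\sqrt{I_0I_2}+R^{-2}I_0)$.

Suppose that $u_{xx}\not\equiv0$. Then $\gamma=\limsup_{R\to\infty}\log I_2(R)/\log R$ lies in $[0,3]$. The corresponding exponent for $I_1$ is at most $(1+\gamma)/2$. Hence $\gamma\le\max\{-1,\frac{\gamma-3}2,\frac{\gamma-1}4\}$, which is impossible. So $u_{xx}\equiv0$, and the bound on $h$ forces $u\equiv0$.
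\end{proof}

\begin{proposition}\label{prop-contract}
There is an absolute constant $\delta\in(0,\min\{\mu_0,\mu_1\})$ with the following property. Let $h$ be a solution of $(E_{\mu,a})$ on $[0,S]$ with period $P$ and $|h_x|\le1$. If
\[
\mu\le\delta,\qquad S\ge1/\delta,\qquad a\log S\le\delta,\qquad \min\{\|h_x(0)\|_\infty,P/S\}\le\delta,
\]
then $\|h_x(S)\|_\infty\le\frac18$.
\end{proposition}

\begin{proof}
Otherwise there are $\delta_n\to0$, solutions $h_n$ and points $x_n$ such that $|\partial_xh_n(S_n,x_n)|>\frac18$. By \eqref{smoothing}, the bounds \eqref{standing} hold on $[t_*,S_n]$. Also $\|\partial_xh_n(t_*)\|_\infty\le C_0\|\partial_xh_n(0)\|_\infty$. By Lemma \ref{lem-weight}(i),
\[
\partial_th_n+4\partial_x^4h_n+\tfrac12(\partial_xh_n)^2=O(\mu_n+a_n)\to0
\]
uniformly on this interval. Along a subsequence, $h_n(S_n+t,x_n+x)-h_n(S_n,x_n)$ converges locally uniformly, with seven $x$-derivatives, to a function $h$. It solves the equation in Lemma \ref{lem-liouville}, with $h(0,0)=0$ and $|h_x(0,0)|\ge\frac18$.

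Fix $t\le0$ and $\sigma\ge1$. We apply Lemma \ref{lem-scales} to $h_n$ on $[t_*,S_n+t]$ and let $n\to\infty$. The function $V=\cH_\sigma h(t+1-\sigma)$ then satisfies
\begin{equation}\label{limit}
\|V'\|_\infty\le C\sigma^{-1/2},\qquad \|V-h(t)\|_\infty\le C\log(2\sigma).
\end{equation}
The choice $\sigma=1+|x-x'|^2$ gives $|h(t,x)-h(t,x')|\le C\log(2+|x-x'|)$ for all $t\le0$. We insert this in the definition of $\cH_\sigma$ and use $|x|/\sigma-\frac12\le\sigma\Gamma(x/\sigma)\le x^2/2$. This gives $\|V-h(t+1-\sigma)\|_\infty\le C\log(2\sigma)$. By \eqref{limit} again, $\|h(t)-h(t+1-\sigma)\|_\infty\le C\log(2\sigma)$. So $|h|\le C\log(2+|t|+|x|)$, and Lemma \ref{lem-liouville} gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We work with $\psi$ and allow $\e=0$, since the bounds will be needed for K--S too.

\begin{proposition}\label{prop-global}
There is an absolute constant $C_1\ge1$ with the following property. Let $\e\ge0$, let $\psi_0$ be $\ell_0$-periodic, and let $\nu$ satisfy
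\[
\nu^3\ge C_1(\|\psi_0'\|_\infty+\Lambda^{3/2}),\qquad \nu\sqrt\e\le\delta .
\]
Then $(E_{\sqrt\e,1})$ has a solution on $[0,T]$ with datum $\psi_0$ and $|\psi_\eta|\le\nu^3$. If $T=+\infty$, then also $|\psi_\eta|\le C(\ell_0/\tau+\Lambda^{3/2})$.
\end{proposition}

\begin{proof}
After the substitution \eqref{scale}, the period is $P=\nu\ell_0\ge1$, the final time is $S_0=\nu^4T$, and $\|h_x(0)\|_\infty\le1/C_1$. Set $S_1=P/\delta$. If $C_1$ is large, the inequality $\nu^3\ge C_1\Lambda^{3/2}$ implies
\begin{equation}\label{alog}
a\log\min\{S_0,S_1\}\le\nu^{-2}\big(\Lambda+4\log\nu+\log(1/\delta)\big)\le\delta .
\end{equation}
For $C_1$ large, finitely many applications of Proposition \ref{prop-local}(ii) also give a solution on $[0,1/\delta]$ with $|h_x|\le\delta$. It can be continued as long as $\|h_x(t)\|_\infty\le1$, and this norm is continuous for $t>0$.

Suppose that the norm reaches $1$ at a first time $S\le S_0$. We apply Proposition \ref{prop-contract} on $[0,S]$ if $S\le S_1$, and on $[S-S_1,S]$ otherwise. In both cases $\|h_x(S)\|_\infty\le\frac18$, a contradiction. This proves the first assertion.

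Now let $T=+\infty$, and set $\nu_i=2^{-i}\nu$, $\tau_0=0$ and $\tau_{i+1}=\tau_i+\ell_0/(\delta\nu_i^3)$. Suppose that $|\psi_\eta|\le\nu_i^3$ for $\tau\ge\tau_i$, and that $\nu_i^3\ge C_1\Lambda^{3/2}$. If we rescale with $\nu_i$, then \eqref{alog} still holds. Proposition \ref{prop-contract}, applied on intervals of length $S_1$, gives $|\psi_\eta|\le\nu_{i+1}^3$ for $\tau\ge\tau_{i+1}$. Since $\tau_{i+1}\le2\ell_0/(\delta\nu_i^3)$, we have $|\psi_\eta|\le2\ell_0/(\delta\tau)$ on $(\tau_i,\tau_{i+1}]$. Once the induction stops, $|\psi_\eta|\le C_1\Lambda^{3/2}$.
\end{proof}

To obtain Theorem \ref{thm1}, take $\nu^3=C_1(\|\psi_0'\|_\infty+\Lambda^{3/2})$. Since $\varphi_y=\e^{3/2}\psi_\eta$,
\[
(\nu\sqrt\e)^3=C_1(\|\varphi_0'\|_\infty+\he^{3/2})\le\delta^3<1
\]
if $\delta_0$ is small. Both estimates now follow from Proposition \ref{prop-global}. Regularity follows from \eqref{smoothing}, and uniqueness from Proposition \ref{prop-local}(i) applied to $(E_{1,\e})$. \qed

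\section{Convergence to the Kuramoto--Sivashinsky equation}\label{sect-KS}

\subsection{Estimate of the remainder}

\begin{lemma}\label{lem-rem}
Let $0<\mu\le\mu_0$ and $\beta\in[0,1]$. Let $h$ and $\bar h$ solve $(E_{\mu,a})$ and $(E_{0,a})$ on $[0,S]$, with the same period and datum $h_0$, and with $|h_x|,|\bar h_x|\le1$. Then
\[
\|h(t)-\bar h(t)\|_\infty\le C(1+[h_0']_\beta)\,\mu^{1+\beta}e^{Ct},\qquad t\in[0,S].
\]
\end{lemma}

\begin{proof}
Set $d=h-\bar h$, $U=h_x+\bar h_x$ and $B=1+[h_0']_\beta$. By Duhamel's formula,
\begin{align*}
d(t)={}&(e^{tL_\mu}-e^{tL_0})h_0+\int_0^t\big(e^{(t-s)L_\mu}G_\mu+\tfrac12e^{(t-s)L_0}\big)(h_x^2)\,ds\\
&-\frac12\int_0^te^{(t-s)L_0}\big((Ud)_x-U_xd\big)\,ds=:d_1+d_2+d_3 .
\end{align*}
Let $\mu N\le1$. Lemma \ref{lem-dyadic} and the identity $e^{tL_\mu}-e^{tL_0}=\int_0^te^{(t-s)L_0}(L_\mu-L_0)e^{sL_\mu}ds$ give
\begin{equation}\label{semidiff}
\|(e^{tL_\mu}-e^{tL_0})\Delta_Nf\|_\infty\le C\mu^2tN^5e^{Ct-ctN^4}\|\Delta_Nf'\|_\infty .
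\end{equation}
Since $\|\Delta_Nh_0'\|_\infty\le CBN^{-\beta}$ and $\sum_NtN^4e^{-ctN^4}\le C$, we get
\[
\|d_1\|_\infty\le CBe^{Ct}\Big(\sum_{\mu N\le1}\mu^2N^{1-\beta}\,tN^4e^{-ctN^4}+\sum_{\mu N>1}N^{-1-\beta}\Big)\le CB\mu^{1+\beta}e^{Ct}.
\]

The operator in $d_2$ has the form $e^{sL_\mu}(G_\mu+\frac12)-\frac12(e^{sL_\mu}-e^{sL_0})$. We integrate the bounds in Lemma \ref{lem-dyadic} and \eqref{semidiff} in time. This gives $\|\Delta_Nd_2\|_\infty\le Ce^{Ct}\mu^2N^{-2}$ if $\mu N\le1$, and $\|\Delta_Nd_2\|_\infty\le Ce^{Ct}\mu^3N^{-1}$ otherwise. Hence $\|d_2\|_\infty\le C\mu^2e^{Ct}$.

By Lemma \ref{lem-dyadic}, $e^{tL_0}$ and $t^{1/4}e^{tL_0}\partial_x$ have norm at most $Ce^{Ct}$ on $L^\infty$. With \eqref{smoothing}, this yields
\[
\|d_3(t)\|_\infty\le C\int_0^te^{C(t-s)}\big((t-s)^{-1/4}+1+s^{-1/2}\big)\|d(s)\|_\infty\,ds .
\]
For a large absolute constant $\gamma$, the right-hand side is at most $\frac12e^{\gamma t}\sup_se^{-\gamma s}\|d(s)\|_\infty$. We absorb this term and obtain the assertion.
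\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
(a). Take $\nu^3=C_1(R+(\log(2+R))^{3/2})\le CR$. If $\e\le cR^{-2/3}$, then $\mu=\nu\sqrt\e\le\delta$. By Proposition \ref{prop-global}, both $\psi$ and $\Phi$ exist on $[0,T]$ and have slope at most $\nu^3$. We rescale them by \eqref{scale}. Then $[h_0']_\beta\le1$, and Lemma \ref{lem-rem} gives
\begin{equation}\label{final}
|\varphi(t,y)-\e\Phi(\e^2t,\sqrt\e\,y)|\le C\mu^{3+\beta}e^{C\mu^4t}.
\end{equation}
This is the stated estimate.

For the optimality, let $\ell_0=2\pi$ and $T=1$, and choose $k\in[1,2]\cap(2\pi/\ell)\mathbb Z$. The datum $\varphi_0=\e^{(3+\beta)/2}\cos(ky)$ satisfies the assumptions with $R=6$. Both $\varphi$ and $\e\Phi(\e^2t,\sqrt\e\,y)$ have slope $O(\e^{3/2})$. So their coefficients of $\cos(ky)$ at $t=1$ differ by
\[
\e^{(3+\beta)/2}\big(e^{s/b(k)}-e^{s}\big)+O(\e^3),\qquad s=\e k^2-4k^4\in[-64,-3].
\]
As $b(k)\ge5$, this is at least $c\,\e^{(3+\beta)/2}$ for small $\e$.

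(b). Since $\e^2t_0\ge\ell_0\ge1$, Theorem \ref{thm1}(b) gives $|\psi_\eta|\le C\Lambda^{3/2}$ for $\tau\ge\e^2t_0-\frac12$. Take $\nu^2=C_2\Lambda$, with $C_2$ a large absolute constant. Then $|\psi_\eta|\le\nu^3$ for these $\tau$, and $|\Phi_\eta|\le\nu^3$ by Proposition \ref{prop-global}. After decreasing $\delta_0$, we have $\mu^2=C_2\he\le\delta^2$. We rescale by \eqref{scale}, with the origin of time at $t_0$. The bound $|h_x|\le1$ already holds on $[-1,0]$, so $\|h_0''\|_\infty\le C$ by \eqref{smoothing}. Lemma \ref{lem-rem} now gives \eqref{final} for $\varphi(t_0+t,y)$, with $\beta=1$. \qed

\section{Blow-up of steep fronts}\label{sect-blow}

\subsection{The sign of the symbol and a Hardy inequality}
The sign of $g$ is that of $X^2(X-3)-4\alpha(X-1)$. This is negative for $1\le X\le3$, and $X^2(X-3)/(X-1)$ increases for $X\ge3$. The latter quotient is less than $4$ at $X=\sqrt{10}$ and greater than $8$ at $X=5$. So $g$ has a single positive zero $k_*$, and
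\begin{equation}\label{kstar}
\tfrac32<k_*<\tfrac52\qquad\text{for all }\alpha\in[1,2].
\end{equation}

For $M\ge1$ and $n\ge0$ we set
\[
r_n(M)=\int_{e^{-M}}^1e^{-ns}\,\frac{ds}s .
\]
Then $r_0=M$, $0\le r_n\le M\exp(-ne^{-M})$ and $0\le dr_n/dM\le1$. In particular
\begin{equation}\label{rn}
\sum_{n\ge1}\frac{r_n^2}n\le-M^2\log\big(1-\exp(-2e^{-M})\big)\le CM^3 .
\end{equation}

\begin{lemma}\label{lem-hardy}
Let $u(\theta)=\sum_{n\ge1}u_n\sin n\theta$ be smooth, and write $u^2=\sum_{n\ge0}c_n\cos n\theta$. Then, with $C$ independent of $M$ and $u$,
\[
\sum_{n\ge0}r_n(M)c_n\le C\sum_{n\ge1}nu_n^2 .
\]
\end{lemma}

\begin{proof}
The Poisson kernel $P_s(\theta)=\sinh s/(\cosh s-\cos\theta)$ is at most $Cs/(s^2+\theta^2)$ for $0<s\le1$ and $0\le\theta\le\pi$. Hence
\[
\sum_{n\ge0}r_nc_n=\frac1\pi\int_{e^{-M}}^1\int_0^\pi P_s(\theta)u(\theta)^2\,d\theta\,\frac{ds}s\le C\int_0^\pi\frac{u(\theta)^2}\theta\,d\theta .
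\]
It remains to use the classical Hardy inequality for odd functions, whose proof we recall. The function $U(\theta,s)=\sum u_ne^{-ns}\sin n\theta$ vanishes for $\theta=0$. Let $\gamma_\theta$ be the quarter circle centred at the origin which joins $(0,\theta)$ to $(\theta,0)$. Then $u(\theta)^2\le\frac{\pi\theta}2\int_{\gamma_\theta}|\nabla U|^2$, and so
\[
\int_0^\pi\frac{u(\theta)^2}\theta\,d\theta\le\frac\pi2\int_0^\infty\!\!\int_0^\pi|\nabla U|^2\,d\theta\,ds=\frac{\pi^2}4\sum_{n\ge1}nu_n^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
(a). Write $l_n=l(k_n)$ and $g_n=g(k_n)$. By \eqref{symbols} and the assumption $k_n\ne k_*$,
\begin{equation}\label{gn}
|g_n|\ge cn,\qquad |l_n|\le Cn^2,\qquad -l_n/g_n\ge cn-C,\qquad n\ge1 .
\end{equation}
In Steps 1--3, the constants depend only on those in \eqref{gn} and on a lower bound for $k_1$.

Let $\varphi$ be the maximal smooth solution in Proposition \ref{prop-local}(iii). It is even, by uniqueness. So $u=\varphi_y=\sum_{n\ge1}u_n\sin k_ny$ and $u^2=\sum_{n\ge0}c_n\cos k_ny$, and \eqref{front} gives
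\begin{equation}\label{modes}
u_n'=l_nu_n-k_ng_nc_n,\qquad n\ge1 .
\end{equation}
Set $E_0=\sum u_n^2=2c_0$ and $E_1=\sum nu_n^2$.

{\em Step 1: an indefinite energy.} Let $Q=-\sum u_n^2/g_n$. The sum $\sum k_nu_nc_n$ is a multiple of the integral of $u_yu^2$ over a period, so it vanishes. By \eqref{modes} and \eqref{gn},
\begin{equation}\label{Q}
Q'=-2\sum_{n\ge1}\frac{l_n}{g_n}u_n^2\ge cE_1-CE_0,\qquad Q\le CE_0 .
\end{equation}
Thus the damping of the short waves makes $Q$ increase.

{\em Step 2: a linear functional.} Let
\[
I(M,t)=\sum_{n\ge1}\frac{r_n(M)u_n(t)}{k_ng_n},\qquad\text{so that}\qquad
\partial_tI=\sum_{n\ge1}\frac{l_n}{k_ng_n}r_nu_n-\sum_{n\ge1}r_nc_n .
\]
By \eqref{gn} and \eqref{rn}, the first sum in $\partial_tI$ is at most $C(M^3E_1)^{1/2}$ in modulus. By Lemma \ref{lem-hardy}, $-\sum_{n\ge1}r_nc_n\ge Mc_0-CE_1$. Therefore
\begin{equation}\label{I}
\partial_tI\ge\tfrac12ME_0-C(E_1+M^3),\qquad |I|+M|\partial_MI|\le CM\sqrt{E_0}.
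\end{equation}

{\em Step 3: a differential inequality.} Let $M(t)$ solve $M'=\gamma M^2$, with $\gamma\in(0,1]$ to be chosen. Set $\mathcal F(t)=I(M(t),t)+C_3Q(t)$, where $C_3$ is so large that the terms in $E_1$ from \eqref{Q} and \eqref{I} have a nonnegative sum. If $M(0)$ exceeds a suitable constant $M_0\ge1$, then
\[
\mathcal F'\ge(\tfrac12M-C)E_0-CM^3-CM^2\sqrt{E_0}\ge\tfrac14ME_0-CM^3 .
\]
Moreover $\mathcal F\le C_4(E_0+M^2)$, with $C_4\ge1$. None of these constants depends on $\gamma$, and we take $\gamma=1/(16C_4)$. The function $Y=\mathcal F/M^2$ then satisfies
\[
\frac{E_0}{M^2}\ge\frac Y{C_4}-1,\qquad Y'\ge M\Big(\frac Y{8C_4}-C\Big).
\]
Hence there is a constant $Y_0\ge2C_4$ such that $Y(0)\ge Y_0$ implies $Y\ge Y_0$, and so $E_0\ge M^2$, as long as both $\varphi$ and $M$ exist. But $M(t)\to+\infty$ as $t\to1/(\gamma M(0))$. Consequently $T_*\le1/(\gamma M(0))$.

{\em Step 4: the initial datum.} For the datum $A\varphi_*$ we have $E_0(0)=A^2E_*$ and $Q(0)=A^2Q_*$, where $E_*$ and $Q_*$ are the values for $\varphi_*$. By assumption $Q_*>0$. Choose $M(0)=\vartheta A$. By \eqref{I},
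\[
Y(0)\ge C_3Q_*\vartheta^{-2}-C\sqrt{E_*}\,\vartheta^{-1}\ge Y_0
\]
if $\vartheta>0$ is small, independently of $A$. For $A\ge M_0/\vartheta$ we conclude that $T_*\le1/(\gamma\vartheta A)$. The $H^3$-norm blows up by Proposition \ref{prop-local}(iii).

(b). By uniqueness, the solution has period $2\pi/k$, so we may take $k_1=k$. By \eqref{kstar}, $g_1<0<g_n$ for $n\ge2$. The constants in \eqref{gn}, and the bounds on $E_*$ and $1/Q_*$, are uniform for $(k,\alpha)$ in the compact set $[\frac54,\frac32]\times[1,2]$. Hence so are $A_0$ and $C$. \qed

\appendix
\section{Proof of Proposition \ref{prop-local}}\label{app}

(i). Let $d=h_x-\tilde h_x$ and $U=h_x+\tilde h_x$, and let $l_\mu$ be the symbol of $L_\mu$. The Fourier coefficients satisfy $\hat d_t=l_\mu\hat d+ikg(\mu k)\widehat{Ud}$, with $\hat d(0)=0$. For large $\gamma$, Young's inequality in time and Parseval's identity give, on any bounded time interval,
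\[
\|e^{-\gamma t}d\|_{L^2_{t,x}}\le\sup_{k\in\mathbb R}\frac{|kg(\mu k)|}{\gamma-l_\mu(k)}\;\sup|U|\;\|e^{-\gamma t}d\|_{L^2_{t,x}} .
\]
The first supremum tends to $\mu^3/2$ as $\gamma\to+\infty$. Hence $d=0$. The means of $h$ and $\tilde h$ agree too, because the time derivative of the mean of $h$ is the mean of $-\frac12h_x^2$.

(ii). For $0<t\le1$ define $\kappa(t)$ by $t\omega(\kappa(t))=1$. Then $t^{-1/4}\le\kappa(t)\le2t^{-1/2}$. Since $\omega(N)/N^2$ increases, we have $\kappa(t/2)\le\sqrt2\,\kappa(t)$, and $t\omega(N)\ge(N/\kappa(t))^2$ for $N\ge\kappa(t)$. We solve
\[
u=e^{tL_\mu}h_0'+\mathcal B(u,u),\qquad \mathcal B(u,\tilde u)(t)=\int_0^te^{(t-s)L_\mu}\partial_xG_\mu(u\tilde u)\,ds,
\]
in the space of periodic functions with norm
\[
\|u\|_{\mathscr Y}=\sup_{0<t\le t_*}\Big(\|u(t)\|_\infty+\sup_N\big(N/\kappa(t)\big)^8\|\Delta_Nu(t)\|_\infty\Big).
\]
Lemma \ref{lem-dyadic} gives $\|e^{tL_\mu}h_0'\|_{\mathscr Y}\le C\|h_0'\|_\infty$. For the low frequencies we use here that the sums $\sum_{N\le\kappa}\Delta_N$ are uniformly bounded on $L^\infty$, and that $(e^{tL_\mu}-I)\Delta_N$ has norm at most $Ct\omega(N)$.

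Let $u$ and $\tilde u$ have norm one. We use the standard product estimate
\[
\|f\tilde f\|_{B^8_{\infty,\infty}}\le C\big(\|f\|_\infty\|\tilde f\|_{B^8_{\infty,\infty}}+\|\tilde f\|_\infty\|f\|_{B^8_{\infty,\infty}}\big),
\]
where $\|f\|_{B^8_{\infty,\infty}}=\sup_NN^8\|\Delta_Nf\|_\infty$; see \cite[Chap.~2]{BCD}. It gives
\[
\|\Delta_N(u\tilde u)(s)\|_\infty\le C\min\{1,(\kappa(s)/N)^8\}.
\]
Set $\vartheta=(\mu_0+t_*^{1/4})^3$. For $N\ge\kappa=\kappa(t)$ we have $N(1+\mu N)/\omega(N)=(\mu+1/N)^3\le\vartheta$. So the frequencies $N\le\kappa$ contribute at most $Ct\kappa(1+\mu\kappa)\le C\vartheta$ to the norm of $\mathcal B(u,\tilde u)$. For $N>\kappa$ we split the integral at $t/2$ and obtain
\[
\|\Delta_N\mathcal B(u,\tilde u)(t)\|_\infty\le C\vartheta\big(e^{-c(N/\kappa)^2}+(\kappa/N)^8\big).
\]
Thus $\mathcal B$ has norm at most $C\vartheta$ on $\mathscr Y$. For small $\mu_0$ and $t_*$, the contraction principle gives a solution with $\|u\|_{\mathscr Y}\le C\|h_0'\|_\infty$. Hence $\|\partial_x^nu\|_\infty\le C\kappa^n\|h_0'\|_\infty$ for $n\le7$. The function $u$ has zero mean. We take for $h$ its primitive, with the mean evolving as in (i). This function is continuous up to $t=0$, because it is uniformly Lipschitz in $x$ and has continuous Fourier coefficients. Finally we decrease $\mu_0$ so that $C_0\mu_0^3<1$.

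(iii). Here the constants may depend on $\ell$. The slope solves $u_t={\mathscr L}u+\Omega(u^2)$, where $\Omega={\mathscr G}\partial_y$ is skew-symmetric in $L^2$. Hence $2(q,\Omega(fq))=(q,[\Omega,f]q)$ for real periodic $f$ and $q$. Since $|kg(k)-k'g(k')|\le C|k-k'|(1+|k|+|k'|)$, we get
\begin{equation}\label{comm}
|(q,\Omega(fq))|\le C\|f\|_{H^2}\|q\|_{H^1}\|q\|_{L^2}.
\end{equation}
For $m\ge2$ let $q=\partial_y^mu$, and write $\partial_y^m(u^2)=2uq+R_m$. The Gagliardo--Nirenberg inequalities give $\|\partial_yR_m\|_{L^2}\le C_m\|u_y\|_\infty\|q\|_{L^2}$. So $(q,\Omega R_m)$ obeys the bound in \eqref{comm} with $f=u$, up to a constant depending on $m$. As $({\mathscr L}q,q)\le-c\|q\|_{H^1}^2+C\|q\|_{L^2}^2$, it follows that
\[
\frac d{dt}\|\partial_y^mu\|_{L^2}^2\le C_m\big(1+\|u\|_{H^2}^2\big)\|\partial_y^mu\|_{L^2}^2,\qquad m\ge2 .
\]
The same estimates hold for the Fourier--Galerkin approximations. By compactness, they give a smooth solution on an interval whose length depends only on a bound for $\|u(0)\|_{H^2}$. This also proves the continuation criterion. Uniqueness follows from Gronwall's lemma and \eqref{comm}, applied with $q$ the difference and $f$ the sum of two slopes. \qed

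\begin{thebibliography}{99}

\bibitem{AHW} D. M. Ambrose, F. Hadadifard and J. D. Wright, \emph{Well-posedness and asymptotics of a coordinate-free model of flame fronts}, arXiv:2010.00737.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{B} C.-M. Brauner, \emph{Kuramoto-Sivashinsky equation and free-interface models in combustion theory}, J. Math. Study \textbf{49} (2016), 93--110.

\bibitem{BFHR} C.-M. Brauner, M. L. Frankel, J. Hulshof and V. Roytburd, \emph{Stability and attractors for the quasi-steady equation of cellular flames}, Interfaces Free Bound. \textbf{8} (2006), no.~3.

\bibitem{BFHS} C.-M. Brauner, M. L. Frankel, J. Hulshof and G. I. Sivashinsky, \emph{Weakly nonlinear asymptotics of the $\kappa$-$\theta$ model of cellular flames: the Q-S equation}, Interfaces Free Bound. \textbf{7} (2005), 131--146.

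\bibitem{BHuL} C.-M. Brauner, L. Hu and L. Lorenzi, \emph{Asymptotic analysis in a gas-solid combustion model with pattern formation}, arXiv:1211.0678.

\bibitem{BHL} C.-M. Brauner, J. Hulshof and L. Lorenzi, \emph{Rigorous derivation of the Kuramoto-Sivashinsky equation in a 2D weakly nonlinear Stefan problem}, arXiv:0907.2758.

\bibitem{BHLS} C.-M. Brauner, J. Hulshof, L. Lorenzi and G. I. Sivashinsky, \emph{A fully nonlinear equation for the flame front in a quasi-steady combustion model}, Discrete Contin. Dyn. Syst. \textbf{27} (2010), 1415--1446; arXiv:0910.5322.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M. A. Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math. \textbf{162} (2005), 1377--1389.

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. \textbf{62} (2004), 687--700.

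\bibitem{LO} X. Lamy and F. Otto, \emph{On the regularity of weak solutions to Burgers' equation with finite entropy production}, arXiv:1704.07633.

\bibitem{LKQZ} Z. Li, Q. Ke, Z. Qiu and X.-Y. Zhang, \emph{Polylogarithmic velocity bounds and multiscale stability estimates for the Kuramoto--Sivashinsky equation on the real line}, arXiv:2612.32945.

\bibitem{MS} B. J. Matkowsky and G. I. Sivashinsky, \emph{An asymptotic derivation of two models in flame theory associated with the constant density approximation}, SIAM J. Appl. Math. \textbf{37} (1979), 686--699.

\bibitem{NST} B. Nicolaenko, B. Scheurer and R. Temam, \emph{Some global dynamical properties of the Kuramoto-Sivashinsky equations: nonlinear stability and attractors}, Phys. D \textbf{16} (1985), 155--183.

\bibitem{S} G. I. Sivashinsky, \emph{On flame propagation under conditions of stoichiometry}, SIAM J. Appl. Math. \textbf{39} (1980), 67--82.

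\end{thebibliography}

\end{document}
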